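\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Cutting a log-concave measure into subgaussian convex pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every log-concave probability measure on $\R^n$ and
every $h>0$, there is a partition of $\R^n$ into convex cells, of
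entropy at most $h$, such that the measure is
$c\sqrt{\log(e+n/h)}$-subgaussian on every cell and in every
direction. The dependence on $n$ and $h$ is optimal. In particular,
every convex body contains a $\psi_2$-body with constant
$c\sqrt{\log n}$ that has $99\%$ of its volume, and a $\psi_2$-body
with an absolute constant that has $99\%$ of its volume radius. The
cells satisfy a logarithmic Sobolev inequality with the optimal constant
$c\log(e+n/h)$.

We also bound the parameter $\gamma_2(T,\psi_2)$ of a truncated
log-concave measure in terms of the gaussian width of $T$, and confirm
Mendelson's prediction that $\gamma_2(S^{n-1},\psi_2)\lesssim\sqrt n$
for measures of small diameter.
\end{abstract}

\section{Introduction} \label{sec:intro}

The subject of this article is the norm
\begin{equation} \label{eq:zero}
\sigma_\mu(\theta)=\|\inr{X-\E X,\theta}\|_{\psi_2}, \qquad \theta\in\R^n,
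\end{equation}
where $X$ is a random vector with a log-concave law $\mu$. One says that
$\mu$ is {\it $L$-subgaussian} if
$\sigma_\mu(\theta)\le L\inr{\Cov(\mu)\theta,\theta}^{1/2}$ for every
$\theta$. A convex body is a {\it $\psi_2$-body} with constant $L$ if
its uniform measure is $L$-subgaussian. Much of the gaussian theory
holds for such measures: suprema of linear and quadratic empirical
processes are controlled by gaussian widths \cite{Tal,Men}, and by a
recent theorem \cite{OAI} there is a logarithmic Sobolev inequality with
a constant that depends only on $L$.

A general isotropic, log-concave measure has only $\psi_1$ tails, and
\eqref{eq:zero} may be infinite. This is the central difficulty in
\cite{Men}. There, Mendelson bounded the quadratic process indexed by a
set $T$ using the $\psi_1$ diameter of $T$ instead of the $\psi_2$ one,
but his complexity term is still $\gamma_2(T,\psi_2)$. He closed by
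pointing out how little was known about this metric. Most later work on
\eqref{eq:zero} has looked for good {\it directions}; see \cite{LM,GPT}
for the latest results. For empirical processes it is as useful to keep
all directions and discard a set of small {\it measure}, since a sample
will not meet it.

The usual choice is to restrict $\mu$ to a ball of radius $c\sqrt n$,
which carries almost all the mass by Paouris' theorem \cite{Pa}. This
leaves a $\psi_2$ diameter of order $n^{1/4}$, and a log-Sobolev
constant of order $\sqrt n$ \cite{LV}. Both are attained by the product
of symmetric exponential laws. In that example, however, the ball is the
wrong set. The cube $[-\lambda,\lambda]^n$ has measure about
$\exp(-ne^{-\sqrt2\lambda})$, and on it the measure is
$c\sqrt\lambda$-subgaussian. For unconditional measures, a truncation of
the coordinates based on \cite{BN} gives a $\psi_2$ diameter of order
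$\log n$ \cite[Section 6.3]{Men}. A general measure has no preferred
coordinates, so it is not clear what should replace the cube.

Our main result is that a replacement always exists, and that the
exponential measure is the worst case at every scale. In fact, the whole
space can be tiled by good convex sets. A {\it convex partition} is an
at most countable family $\cP$ of closed convex sets of positive
measure, with pairwise intersections of measure zero, whose union has
full measure. Its entropy is
$H(\cP)=\sum_{K\in\cP}\mu(K)\log(1/\mu(K))$. We write $\mu_K$ for $\mu$
conditioned on $K$, and set
$$
\ell(h)=\log(e+n/h), \qquad h>0.
$$

\noindent{\bf Theorem A.} {\it There is an absolute constant $c$ with
the following property. If $\mu$ is an isotropic, log-concave measure on
$\R^n$ and $h>0$, there is a convex partition $\cP$ with $H(\cP)\le h$
such that for every $K\in\cP$ and every $\theta\in\R^n$,
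$$
\sigma_{\mu_K}(\theta)\le c\sqrt{\ell(h)}\,
\min\left\{|\theta|,\ \inr{\Cov(\mu_K)\theta,\theta}^{1/2}\right\}.
$$
In particular, one of the cells has measure at least $e^{-h}$.}

\vskip0.4cm

The bound in terms of $\Cov(\mu_K)$ is affine invariant, so it holds for
every log-concave density. Two choices of $h$ are of special interest.
If $h=n^{-10}$, one cell carries all but $n^{-10}$ of the mass. Hence a
sample of size $n^9$ from any log-concave ensemble coincides, with high
probability, with a sample from a log-concave,
$c\sqrt{\log n}$-subgaussian one. If $h=\eps n$, the constant is
$c\sqrt{\log(e+1/\eps)}$ and does not depend on the dimension. The order
$\sqrt{\ell(h)}$ cannot be improved for any $h\le n/20$, even if one
asks only for a single convex set of measure $e^{-h}$.

The proof of Theorem A rests on a decomposition of $X$ into a
subgaussian part and an exponentially small remainder.

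\vskip0.4cm

\noindent{\bf Theorem B.} {\it There are absolute constants $c_1,c_2$
with the following property. If $X$ is an isotropic, log-concave random
vector in $\R^n$ and $\lambda\ge1$, then $X$ can be coupled with a
random vector $Y$ so that
$$
\E e^{\inr{\theta,Y}}\le e^{\lambda|\theta|^2/2}\ \text{ for all }\theta\in\R^n,
\qquad \E|X-Y|^2\le c_1ne^{-c_2\lambda}.
$$}

The $\psi_2$ diameter of the main cell reflects its worst direction,
and the complexity of a large index set is smaller than the diameter
suggests. For a bounded set $T\subset\R^n$ and a standard gaussian
vector $G$, put
$$
d(T)=\sup_{t\in T}|t|,\qquad w(T)=\E\sup_{t\in T}|\inr{G,t}|,\qquad
k(T)=\max\{1,w^2(T)/d^2(T)\}.
$$

\noindent{\bf Theorem C.} {\it There is an absolute constant $c$ with
the following property. If $\mu$ is an isotropic, log-concave measure on
$\R^n$ and $u\ge1$, there is a closed, symmetric convex set $K$ with
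$\mu(K)\ge1-e^{-u}$ such that for every $\theta\in S^{n-1}$ and $q\ge1$,
\begin{equation} \label{eq:C1}
\|\inr{\theta,\cdot}\|_{L_q(\mu_K)}\le c\left(\sqrt{q\,\ell(q)}+u\right).
\end{equation}
If $u\le\sqrt n$, then for every bounded $T\subset\R^n$, with $k=k(T)$,
\begin{equation} \label{eq:C2}
\gamma_2(T,\psi_2(\mu_K))\le c\,w(T)
\left(\sqrt{\ell(k)}+\left(u^2\ell(k)/k\right)^{1/4}\right).
\end{equation}}

Thus $\gamma_2(S^{n-1},\psi_2(\mu_K))\lesssim\sqrt n$. The same proof
gives this bound for $\mu$ itself when $\mu$ is supported in
$c\sqrt nB_2^n$. That estimate was predicted in
\cite[Section 6.3]{Men}, where the available bound was $\sqrt{n\log n}$.

The proofs are short because they use several deep recent results,
which are stated in Section \ref{sec:pre}. Theorem B uses an inequality
from E. Milman's presentation \cite{Mil} of the proof of the KLS
conjecture. Theorem A also uses the slicing theorem \cite{KL}. The
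passage from \eqref{eq:C1} to \eqref{eq:C2} is a standard chaining
argument based on the covering estimates of \cite{RH}.

The closest earlier result we know is the gaussian comparison
$\E\|X\|\lesssim\sqrt{\log(en)}\,\E\|G\|$, valid for every norm. It
follows from the work of Eldan and Lehec \cite{EL} combined with
Letwin's bound \cite{Let}. We show in Theorem \ref{thm:equiv} that this
comparison is equivalent to a special case of Theorem A, namely the
bound in terms of $|\theta|$ for one cell of measure $3/4$. The idea of
writing $X$ as a stochastic integral and bounding the integrand comes
from \cite{EL}, and the diffusion we use appears in \cite{FM}.
Decompositions of small entropy were constructed by Eldan \cite{Eld},
whose pieces have small covariance, and by Austin \cite{Aus}, whose
pieces are concentrated measures on a product space. Like Austin's, our
argument is of the energy increment type. The removal of heavy slabs in
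Section \ref{sec:slabs} is a version of outlier removal \cite{DV,DKK}.

After the preliminaries, we prove Theorem B in Section \ref{sec:deco},
Theorem A and its optimality in Section \ref{sec:part}, and Theorem C in
Section \ref{sec:slabs}. Section \ref{sec:app} contains the
applications.

\section{Preliminaries} \label{sec:pre}

The letters $c,c_1,c_2,\dots$ stand for positive absolute constants that
may vary between occurrences, while $\kappa,\kappa_0,\kappa_1,\kappa_2$
are fixed. We write $A\lesssim B$ for $A\le cB$, and $A\sim B$ if
$A\lesssim B\lesssim A$. The Euclidean norm is $|\cdot|$, its unit ball
is $B_2^n$, and $N(A,B)$ is the number of translates of $B$ needed to
cover $A$. A vector $\theta$ is identified with the function
$\inr{\theta,\cdot}$.

The norm $\|f\|_{\psi_\alpha}$ is the infimum of all $a>0$ with
$\E\exp(|f/a|^\alpha)\le2$. One has
$\|f\|_{\psi_2}\sim\sup_q\|f\|_{L_q}/\sqrt q$, where $q$ may be
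restricted to $1,2,4,\dots$, and this quantity is also equivalent to the
best scale in a gaussian tail bound for $f$. For a metric space $(T,d)$,
$$
\gamma_2(T,d)=\inf\sup_{t\in T}\sum_{s\ge0}2^{s/2}d(t,T_s),
$$
where the infimum is over {\it admissible} sequences of sets
$T_s\subset T$: the set $T_0$ is a singleton and $T_s$ has at most
$2^{2^s}$ elements. The majorizing measures theorem \cite{Tal} gives
$\gamma_2(T,\ell_2^n)\lesssim w(T)$. It also implies that
$\E\|Z\|\lesssim a\,\E\|G\|$ for every seminorm, whenever $Z$ is
centered and $\|\inr{Z,\theta}\|_{\psi_2}\le a|\theta|$ for all
$\theta$.

All log-concave measures below are probability measures with a
log-concave density. Such a measure is isotropic if it is centered and
its covariance is the identity; symmetry is not assumed. Marginals,
convolutions and restrictions to convex sets preserve log-concavity. By
Borell's lemma, a seminorm of a log-concave vector satisfies
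$(\E\|X\|^q)^{1/q}\lesssim q\,\E\|X\|$, and
$\Pr(\|X\|\le a)\ge0.55$ implies $\E\|X\|\lesssim a$. See \cite{BGVV}
for these facts.

We need the following results.

\begin{Theorem}[Slicing \cite{KL}] \label{thm:slicing}
There is $\kappa_0\ge1$ such that every isotropic, log-concave density
on $\R^k$ is bounded by $\kappa_0^k$.
\end{Theorem}

\begin{Theorem}[KLS \cite{BK,BKL,SZ,Mil}] \label{thm:KLS}
Isotropic, log-concave measures satisfy a Poincar\'e inequality with an
absolute constant. Hence, by \cite{GM}, there is $\kappa_1$ such that
$\mu(A+\kappa_1uB_2^n)\ge1-e^{-u}$ whenever $\mu(A)\ge1/2$ and $u\ge1$.
\end{Theorem}

Call an isotropic measure $\mu=e^{-V}dx$ {\it regular} if $V$ is smooth
and $D^2V$ lies between two positive multiples of the identity. Every
isotropic, log-concave measure is a weak limit of regular ones
\cite[Appendix B]{Mil}. If $\mu$ is regular, there is a smooth convex
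$\varphi$ such that $\nabla\varphi$ is a diffeomorphism of $\R^n$ that
pushes $e^{-\varphi}dz$ forward to $\mu$. This is the moment map of
\cite{CK}; see \cite[Section 2]{Mil} for its regularity. The matrix
field $\tau=D^2\varphi\circ(\nabla\varphi)^{-1}$ lies between two
positive multiples of the identity, which depend on $\mu$. Put
$$
\Gamma(f,g)=\inr{\tau\nabla f,\nabla g},\qquad
\cL f=\Tr(\tau D^2f)-\inr{x,\nabla f}.
$$
Since $\tau$ is a Stein kernel of $\mu$ \cite{Fa}, one has
$\int g\,\cL f\,d\mu=-\int\Gamma(f,g)\,d\mu$ for smooth $f,g$, one of
which has compact support. On matrix fields $\cL$ acts entrywise, and
$\Gamma(F,F')=\sum_{a,b}\Gamma(F_{ab},F'_{ab})$. The next theorem is
identity (9) and Proposition 2 of \cite{Mil}, written in the variable
$x=\nabla\varphi(z)$.

\begin{Theorem}[\cite{Mil}] \label{thm:key}
If $\mu$ is regular, then $\tau+\cL\tau$ is positive semidefinite at
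every point. Moreover, every field $F$ of symmetric matrices with
entries in $W^{1,2}(\mu)$ satisfies
$$
\int\Tr(\tau F^2)\,d\mu\le80\int\Gamma(F,F)\,d\mu+10\int\Tr F^2\,d\mu.
$$
\end{Theorem}

Let $\rho(\nu)$ be the least constant for which
$\Ent_\nu(f^2)\le\rho(\nu)\int|\nabla f|^2d\nu$ for all
$f\in C_c^\infty(\R^n)$, and let
$\sigma(\nu)=\sup_{|\theta|=1}\sigma_\nu(\theta)$. Herbst's argument
gives $\sigma^2(\nu)\lesssim\rho(\nu)$. The converse below is used only
in Section \ref{sec:app}.

\begin{Theorem}[\cite{OAI}] \label{thm:LSI}
If $\nu$ is log-concave then $\rho(\nu)\lesssim\sigma^2(\nu)$.
\end{Theorem}

Finally, let $Z_q$ be the convex body with support function
$\theta\mapsto\|\theta\|_{L_q(\mu)}$. If $\mu$ is isotropic and
log-concave, then by \cite[Theorem 7.1]{RH},
$$
\log N(Z_q,t\sqrt qB_2^n)\lesssim(q/t^2)\,\ell(q/t^2)
$$
for $1\le q\le n$ and $t\ge\kappa_2$, where $\kappa_2\ge1$. By the
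duality theorem of \cite{AMS},
$\log N(B_2^n,cD^\circ)\lesssim\log N(D,B_2^n)$ for every symmetric
convex body $D$. Together they give the following estimate, which is used
only for \eqref{eq:C2}.

\begin{Theorem} \label{thm:cover}
Let $\mu$ be isotropic and log-concave, $1\le q\le n$ and
$t\ge\kappa_2$. Then $B_2^n$ can be split into at most
$\exp\left(c(q/t^2)\ell(q/t^2)\right)$ sets of $L_q(\mu)$ diameter at
most $ct\sqrt q$.
\end{Theorem}

\section{Decomposing $X$} \label{sec:deco}

We will write $X$ as a stochastic integral with integrand $\tau^{1/2}$,
and then delete the large eigenvalues of $\tau$. The first step is to
show that there are few of them. A bound of the same kind on
$\|\tau\|_{op}$ is mentioned in the introduction of \cite{Mil}.

\begin{Lemma} \label{lemma:trace}
If $\mu$ is regular, then $\int\Tr\tau^{2j+1}d\mu\le n(90j)^{2j+1}$ for
every integer $j\ge1$. Consequently, for every $\lambda\ge1$,
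$$
\int\Tr\left(\tau1_{(\lambda,\infty)}(\tau)\right)d\mu\le c_1ne^{-c_2\lambda}.
$$
\end{Lemma}

\proof Fix a point and an eigenbasis of $\tau$ at that point, with
eigenvalues $(s_a)$. For a directional derivative $D$, the entry
$(D\tau^m)_{ab}$ equals $(D\tau)_{ab}$ times the average of $ms^{m-1}$
over the interval between $s_a$ and $s_b$. Applying the Cauchy--Schwarz
inequality to these averages, we get
\begin{equation} \label{eq:SV}
\Gamma(\tau^j,\tau^j)\le\frac{j^2}{2j-1}\Gamma(\tau,\tau^{2j-1})
\le j\,\Gamma(\tau,\tau^{2j-1}).
\end{equation}
The same formula gives
$\Gamma(\tau,\tau)\le C\,\Gamma(\tau,\tau^{2j-1})$. In this proof $C$
denotes constants that depend on $\mu$ and $j$.

Let $0\le\chi\le1$ be smooth and compactly supported, equal to $1$ on
$RB_2^n$, with $|\nabla\chi|\le1/R$. Integrate by parts, and use
$-\cL\tau\preceq\tau$ and the boundedness of $\tau$. This shows that
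$I_R=\int\chi^2\Gamma(\tau,\tau^{2j-1})\,d\mu$ satisfies
\begin{align*}
I_R&=-\int\chi^2\Tr(\tau^{2j-1}\cL\tau)\,d\mu
-2\int\chi\sum_{a,b}(\tau^{2j-1})_{ab}\Gamma(\chi,\tau_{ab})\,d\mu\\
&\le\int\Tr\tau^{2j}d\mu+\frac CR\sqrt{I_R}.
\end{align*}
Letting $R\to\infty$ and using \eqref{eq:SV}, we obtain
$\int\Gamma(\tau^j,\tau^j)\,d\mu\le j\int\Tr\tau^{2j}d\mu$. In
particular, Theorem \ref{thm:key} applies to $F=\tau^j$, and it yields
$$
\int\Tr\tau^{2j+1}d\mu\le90j\int\Tr\tau^{2j}d\mu.
$$
Write the left-hand side as $nM^{2j+1}$. By H\"older's inequality the
right-hand side is at most $90j\,nM^{2j}$, so $M\le90j$.

If $\lambda\ge90e$, take $j=\lfloor\lambda/(90e)\rfloor$. The integral
in the second claim is then at most
$\lambda^{-2j}n(90j)^{2j+1}\le90j\,ne^{-2j}$. For smaller $\lambda$ it
is at most $\int\Tr\tau\,d\mu=n$.
\endproof

\noindent{\bf Proof of Theorem B.} Assume first that the law $\mu$ of
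$X$ is regular, and consider the diffusion with generator $\cL$,
$$
dX_s=-X_s\,ds+\sqrt2\,\tau^{1/2}(X_s)\,dB_s,\qquad X_0\sim\mu.
$$
Its coefficients are locally Lipschitz and grow at most linearly, so the
equation has a unique global solution. Since $\int\cL f\,d\mu=0$ for all
$f\in C_c^\infty$, the solution is stationary
\cite[Theorem 4.9.17]{EK}. We may therefore realize $X$ as
$$
X_\lambda=e^{-\lambda}X_0+\sqrt2\int_0^\lambda e^{s-\lambda}\tau^{1/2}(X_s)\,dB_s.
$$
Define
$$
Y=\sqrt2\int_0^\lambda e^{s-\lambda}
\left(\tau^{1/2}1_{(0,\lambda]}(\tau)\right)(X_s)\,dB_s.
$$
The quadratic variation of the integral that defines $\inr{\theta,Y}$ is
at most $\lambda|\theta|^2$. Hence
$\E e^{\inr{\theta,Y}}\le e^{\lambda|\theta|^2/2}$. By It\^o's isometry
and stationarity,
$$
\E|X_\lambda-Y|^2\le ne^{-2\lambda}
+\int\Tr\left(\tau1_{(\lambda,\infty)}(\tau)\right)d\mu,
$$
and Lemma \ref{lemma:trace} gives the claim.

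In general, take regular measures that converge weakly to $\mu$. The
corresponding pairs $(X,Y)$ have uniformly bounded second moments, so a
subsequence converges in law. Both inequalities pass to the limit, since
they bound expectations of nonnegative continuous functions.
\endproof

\section{From a decomposition to a partition} \label{sec:part}

The idea behind Theorem A is as follows. If a cell has a heavy tail in
some direction, cutting that tail off by a hyperplane lowers the average
covariance of the cells by much more than it raises the entropy. On the
other hand, the total decrease in covariance is limited by the entropy,
up to the small remainder of Theorem B. Hence a partition with the best
balance between the two has small entropy and no heavy tails.

Fix an isotropic, log-concave measure $\mu$. For a convex set $K$ of
positive measure, let $p_K=\mu(K)$, and let $b_K$ and $A_K$ be the
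barycenter and the covariance matrix of $\mu_K$. We measure the decrease
in covariance in two ways. The first is the decrease in its trace,
$$
W(\cP)=\sum_{K\in\cP}p_K|b_K|^2.
$$

\begin{Lemma} \label{lemma:bar}
For every convex partition $\cP$ and every $\lambda\ge1$,
$$
W(\cP)\le4\lambda H(\cP)+2c_1ne^{-c_2\lambda}.
$$
\end{Lemma}

\proof Take $X\sim\mu$ and $Y$ as in Theorem B, and let
$y_K=\E(Y\mid X\in K)$. By Jensen's inequality,
$e^{\inr{\theta,y_K}}\le p_K^{-1}e^{\lambda|\theta|^2/2}$ for every
$\theta$. The choice $\theta=y_K/\lambda$ gives
$|y_K|^2\le2\lambda\log(1/p_K)$. Now multiply the inequality
$$
|b_K|^2\le2|y_K|^2+2\E\left(|X-Y|^2\mid X\in K\right)
$$
by $p_K$ and sum over the cells.
\endproof

The second measurement sees only the small eigenvalues, and it is
responsible for the affine invariant bound in Theorem A. Let
$\kappa=1/(2\pi e\kappa_0^2)<1$, and define
$$
\Theta(a)=\log(\kappa/a)-1+a/\kappa\ \text{ for }0<a\le\kappa,
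\qquad\Theta(a)=0\ \text{ for }a\ge\kappa.
$$
This function is nonnegative, convex and continuously differentiable,
and
\begin{equation} \label{eq:theta}
\frac1\kappa-\Theta'(a)=\frac1{\min\{a,\kappa\}}.
\end{equation}

\begin{Lemma} \label{lemma:small}
For every convex $K$ of positive measure,
$\Tr\Theta(A_K)\le2\log(1/p_K)$.
\end{Lemma}

\proof Let $a_1,\dots,a_k$ be the eigenvalues of $A_K$ that are smaller
than $\kappa$, and let $E$ be the span of their eigenvectors. By Theorem
\ref{thm:slicing}, applied to the marginal of $\mu$ on $E$, the marginal
of $\mu_K$ on $E$ has density at most $\kappa_0^k/p_K$. Its differential
entropy is therefore at least $\log(p_K/\kappa_0^k)$. That entropy is
also at most $\frac12\sum_i\log(2\pi ea_i)$, the entropy of a gaussian
with the same covariance. Thus $\sum_i\log(\kappa/a_i)\le2\log(1/p_K)$,
and $\Theta(a_i)\le\log(\kappa/a_i)$.
\endproof

Fix $h>0$. Choose $\lambda=c\,\ell(h)\ge1$, with $c$ so large that
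$2c_1ne^{-c_2\lambda}\le\kappa h$. Put $\Lambda=4\lambda/\kappa+3$, so
that $\Lambda\sim\ell(h)$. For a convex partition of finite entropy,
define
$$
\Phi(\cP)=\frac{W(\cP)}\kappa+\sum_{K\in\cP}p_K\Tr\Theta(A_K)-\Lambda H(\cP).
$$
The trivial partition has $\Phi=0$, and the two lemmas give
\begin{equation} \label{eq:Phi}
\Phi(\cP)\le h-H(\cP).
\end{equation}

\begin{Lemma} \label{lemma:max}
The functional $\Phi$ attains its maximum.
\end{Lemma}

\proof Take a maximizing sequence $(\cP^i)$ with $\Phi(\cP^i)\ge0$. By
\eqref{eq:Phi}, $H(\cP^i)\le h$. List the cells $K_1^i,K_2^i,\dots$ in
order of decreasing measure, adding empty sets if necessary. Since
$\mu(K_j^i)\le1/j$,
\begin{equation} \label{eq:tight}
\sum_{j>m}\mu(K_j^i)\le\frac h{\log m}\qquad\text{for every }m\ge2.
\end{equation}
Apply Blaschke's selection theorem in growing balls, together with a
diagonal argument. Along a subsequence, for each $j$ the indicator of
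$K_j^i$ converges almost everywhere to the indicator of a closed convex
set $K_j$. The sets $K_j$ have null intersections, and by
\eqref{eq:tight} their measures add up to $1$. Those of positive measure
thus form a convex partition $\cP$.

If $\mu(K_j)>0$, the measure, barycenter and covariance of $K_j^i$
converge to those of $K_j$, and $A_{K_j}$ is invertible. We also have
$p_K|b_K|^2\le\int_K|x|^2d\mu$. This controls the cells whose measure
tends to zero and, by \eqref{eq:tight}, the tails of the series. Hence
$W(\cP^i)\to W(\cP)$.

Finally, $W/\kappa-\Phi$ is the sum over the cells of
$$
p_K\left(\Lambda\log(1/p_K)-\Tr\Theta(A_K)\right)\ge p_K\log(1/p_K)\ge0.
$$
By Fatou's lemma, $H(\cP)<\infty$ and
$\Phi(\cP)\ge\lim_i\Phi(\cP^i)$.
\endproof

\noindent{\bf Proof of Theorem A.} Let $\cP$ maximize $\Phi$. Then
$\Phi(\cP)\ge0$, so $H(\cP)\le h$ by \eqref{eq:Phi}. Since $H(\cP)$ is
an average of the numbers $\log(1/p_K)$, some cell has $p_K\ge e^{-h}$.

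Fix $K\in\cP$, $\theta\ne0$ and $t>0$. Let $B$ be the matrix obtained
from $A_K$ by replacing each eigenvalue $a$ by $\min\{a,\kappa\}$. The
hyperplane
$$
\inr{x-b_K,\theta}=t\inr{B\theta,\theta}^{1/2}
$$
cuts $K$ into two closed convex sets. Let $K'$ be the one on which the
left-hand side is the larger, and let $K''$ be the other. Put
$s=\mu_K(K')<1$. We claim that
\begin{equation} \label{eq:tail}
s\le e\cdot\exp(-t^2/\Lambda).
\end{equation}

We may assume that $s>0$. Let $\delta=b_{K'}-b_K$. Then
$\inr{\delta,\theta}\ge t\inr{B\theta,\theta}^{1/2}$, so
$\inr{B^{-1}\delta,\delta}\ge t^2$ by the Cauchy--Schwarz inequality.
Since $b_{K''}-b_K=-\frac s{1-s}\delta$,
\begin{align*}
s|b_{K'}|^2+(1-s)|b_{K''}|^2&=|b_K|^2+\frac s{1-s}|\delta|^2,\\
sA_{K'}+(1-s)A_{K''}&=A_K-\frac s{1-s}\,\delta\otimes\delta.
\end{align*}
The function $A\mapsto\Tr\Theta(A)$ is convex on positive definite
matrices, and its gradient is $\Theta'(A)$. Therefore
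$$
s\Tr\Theta(A_{K'})+(1-s)\Tr\Theta(A_{K''})\ge
\Tr\Theta(A_K)-\frac s{1-s}\inr{\Theta'(A_K)\delta,\delta}.
$$
Now replace $K$ by $K'$ and $K''$ in $\cP$. By \eqref{eq:theta}, the
first two terms of $\Phi$ together increase by at least
$$
p_K\frac s{1-s}\inr{B^{-1}\delta,\delta}\ge p_Kst^2.
$$
The entropy increases by
$$
p_K\left(s\log\frac1s+(1-s)\log\frac1{1-s}\right)\le p_Ks\log\frac es.
$$
As $\cP$ is a maximizer, $t^2\le\Lambda\log(e/s)$, which is
\eqref{eq:tail}.

Applying \eqref{eq:tail} to $\pm\theta$ and to all $t>0$, we get
$\sigma_{\mu_K}(\theta)\lesssim\sqrt\Lambda\inr{B\theta,\theta}^{1/2}$.
It remains to note that $B\preceq A_K$ and $B\preceq{\rm Id}$.
\endproof

\subsection{Optimality}

The next lemma shows that neither of the two bounds in Theorem A can be
improved.

\begin{Lemma} \label{lemma:opt}
Let $\mu$ be the product of $n$ symmetric exponential laws of variance
one. If $0<h\le n/20$ and $K$ is convex with $\mu(K)\ge e^{-h}$, there
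is a coordinate vector $e_i$ for which
$$
\inr{A_Ke_i,e_i}\lesssim1\qquad\text{and}\qquad
\sigma_{\mu_K}(e_i)\gtrsim\sqrt{\ell(h)}.
$$
\end{Lemma}

\proof By Jensen's inequality,
\begin{equation} \label{eq:jensen}
\int f\,d\mu_K\le h+\log\int e^fd\mu.
\end{equation}
We have $\mu(|x_i|\ge t)=e^{-\sqrt2t}$ and
$\int e^{|x_i|/\sqrt2}d\mu=2$. Taking $f=\sum_i|x_i|/\sqrt2$ gives
$\sum_i\int|x_i|\,d\mu_K\le\sqrt2n$. Hence the set $I$ of indices with
$\int|x_i|\,d\mu_K\le3$ has at least $n/2$ elements. By Borell's lemma,
$\inr{A_Ke_i,e_i}\lesssim1$ for $i\in I$.

Let $t=2^{-1/2}\log(n/(8h))$, and let $S(x)$ be the number of $i\in I$
with $|\inr{x-b_K,e_i}|\ge t$. Under $\mu$ these events are independent.
Each has probability at least $e^{-\sqrt2t}=8h/n$, because the
exponential density is symmetric and unimodal. Thus
$$
\log\int e^{-S}d\mu\le-(1-1/e)4h\le-2h,
$$
and \eqref{eq:jensen} with $f=-S$ gives $\int S\,d\mu_K\ge h$. On the
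other hand, if $\sigma=\max_{i\in I}\sigma_{\mu_K}(e_i)$, then
$\int S\,d\mu_K\le2n\exp(-t^2/\sigma^2)$. Therefore
$$
\sigma^2\ge\frac{\log^2(n/(8h))}{2\log(2n/h)}\gtrsim\ell(h).
$$
\endproof

\section{Removing heavy slabs} \label{sec:slabs}

Theorem A uses Theorem B for a single value of $\lambda$. For Theorem C
we need all values at once, but only one cell. The following lemma
holds for an arbitrary measure.

\begin{Lemma} \label{lemma:greedy}
Let $\mu$ be a Borel probability measure on $\R^n$ and let
$r:[1,\infty)\to(0,\infty)$. There is an at most countable family of
pairs $(\theta_j,q_j)\in S^{n-1}\times[1,\infty)$, with
$\sum_je^{-q_j}\le1/8$, such that the set
$K=\bigcap_j\{x:|\inr{x,\theta_j}|\le r(q_j)\}$ satisfies
$$
\mu\left(\{x\in K:|\inr{x,\theta}|>r(q)\}\right)\le8e^{-q}
\qquad\text{for all }\theta\in S^{n-1},\ q\ge1.
$$
\end{Lemma}

\proof Call $\mu(\{x\in D:|\inr{x,\theta}|>r(q)\})$ the mass of the pair
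$(\theta,q)$ in a set $D$, and call the pair heavy in $D$ if its mass
exceeds $8e^{-q}$. Start with $K_0=\R^n$. If no pair is heavy in
$K_{j-1}$, stop. Otherwise, choose a heavy pair $(\theta_j,q_j)$ whose
mass $m_j$ is at least half the supremum over all heavy pairs, and set
$$
K_j=\{x\in K_{j-1}:|\inr{x,\theta_j}|\le r(q_j)\}.
$$
The removed sets are disjoint, so $\sum_j8e^{-q_j}\le\sum_jm_j\le1$. If
the process stops, we are done. If it does not, a pair $(\theta,q)$ that
is heavy in $K$ is heavy in every $K_j$. This would force
$m_j\ge4e^{-q}$ for all $j$, which is impossible.
\endproof

\noindent{\bf Proof of \eqref{eq:C1}.} Let $X\sim\mu$, and let $k$ run
over the powers of two in $[1,n]$. Apply Theorem B with
$\lambda_k=c\,\ell(k)$, where $c$ is so large that the resulting vector
$Y_k$ satisfies $\E|X-Y_k|^2\le k^2/(8n)$. We may take the $Y_k$ to be
conditionally independent given $X$. The event
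$$
\Omega_0=\left\{|X-Y_k|\le\sqrt k\text{ for all }k\right\}
$$
has probability at least $1-\sum_kk/(8n)\ge3/4$.

Given $q\ge1$, use the largest $k\le\min\{q,n\}$. Then
$$
\sqrt{2\lambda_kq}+\sqrt k\le r_0(q):=c_1\sqrt{q\,\ell(q)}.
$$
By the subgaussian bound on $Y_k$, for every $\theta\in S^{n-1}$,
\begin{equation} \label{eq:good}
\Pr\left(\Omega_0\cap\{|\inr{X,\theta}|>r_0(q)\}\right)\le2e^{-q}.
\end{equation}

Apply Lemma \ref{lemma:greedy} with $r=r_0+\kappa_1u$ to obtain the
pairs $(\theta_j,q_j)$ and the set $K$. By \eqref{eq:good}, the smaller
set $D=\bigcap_j\{x:|\inr{x,\theta_j}|\le r_0(q_j)\}$ satisfies
$$
\mu(D)\ge\frac34-\sum_j2e^{-q_j}\ge\frac12.
$$
Since $K\supset D+\kappa_1uB_2^n$, Theorem \ref{thm:KLS} gives
$\mu(K)\ge1-e^{-u}\ge1/2$.

Finally, $r(sq)\le\sqrt s\,r(q)$ for $s\ge1$. Hence
$\mu_K(|\inr{x,\theta}|>\sqrt s\,r(q))\le16e^{-sq}$, and integrating
this tail gives \eqref{eq:C1}.
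\endproof

The second part of Theorem C follows from the first and the next result.

\begin{Theorem} \label{thm:gamma}
Let $\mu$ be isotropic and log-concave, and let $\mu(K)\ge1/2$,
$1\le u\le\sqrt n$ and $A\ge1$. Assume that
$\|\theta\|_{L_q(\mu_K)}\le A(\sqrt{q\,\ell(q)}+u)|\theta|$ for all
$\theta$ and all $q\ge1$. Set
$$
\eta(k)=\sqrt{\ell(k)}+\left(u^2\ell(k)/k\right)^{1/4}.
$$
Then $\gamma_2(T,\psi_2(\mu_K))\lesssim A\,\eta(k(T))\,w(T)$ for every
bounded $T\subset\R^n$.
\end{Theorem}

\proof Write $\|\cdot\|$ for the $\psi_2(\mu_K)$ norm. We first show
that for every $1\le k\le n$, the ball $B_2^n$ can be split into at most
$e^{ck}$ sets of $\|\cdot\|$ diameter at most $cA\eta(k)$.

Let $\eta=\eta(k)$ and $q_0=\max\{k,u^2/\eta^2\}$. Since
$u^2/\eta^2\le u\sqrt k$, we have $q_0\le n$. The definition of $\eta$
also gives $q_0/\eta^2\le k/\ell(k)$. Apply Theorem \ref{thm:cover} with
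$t=\kappa_2\eta$ to every power of two $q\le q_0$, and take the common
refinement of the resulting splittings. The function
$x\mapsto x\ell(x)$ is increasing, so the logarithm of the number of
parts is at most
$$
c\sum_{i\ge0}\frac{2^{-i}k}{\ell(k)}\,
\ell\left(\frac{2^{-i}k}{\ell(k)}\right)
\le c\sum_{i\ge0}\frac{2^{-i}k}{\ell(k)}\left(2\ell(k)+i\right)\lesssim k.
$$
Let $\theta$ be a difference of two points in the same part. For dyadic
$q\le q_0$, we have
$\|\theta\|_{L_q(\mu_K)}\le2\|\theta\|_{L_q(\mu)}\lesssim\eta\sqrt q$.
For $q>q_0$, the assumption gives
$\|\theta\|_{L_q(\mu_K)}\lesssim A\eta\sqrt q$. Thus
$\|\theta\|\lesssim A\eta$, as required.

Next, let $d=d(T)$ and $\eta_s=\eta(\min\{2^s,n\})$. By the first step,
$B_2^n$ has a $cA\eta_s$-net $N_s$ with respect to $\|\cdot\|$, with at
most $\exp(c2^s)$ points. Let $(T_s)$ be an almost optimal admissible
sequence for $(T,\ell_2^n)$, let $\pi_st$ be a point of $T_s$ nearest to
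$t$, and put
$$
T_s'=\bigcup_{j=0}^s\left(T_s+2^{1-j}d\,N_s\right).
$$
For $t\in T$, choose the largest $j\le s$ with
$|t-\pi_st|\le2^{1-j}d$. This shows that the $\|\cdot\|$ distance from
$t$ to $T'_s$ is at most
$$
cA\eta_s\left(|t-\pi_st|+2^{-s}d\right).
$$
The set $T'_s$ has at most $2^{2^{s+s_0}}$ points, for an absolute
constant $s_0$. Moving these points into $T$ changes the distances by a
constant factor only. We shift the sequence by $s_0$ and use a single
point at the first $s_0$ levels. By the assumption and Borell's lemma,
for $\theta\in S^{n-1}$,
$$
\|\theta\|\lesssim\sup_q\min\left\{\sqrt q,\
A\left(\sqrt{\ell(1)}+u/\sqrt q\right)\right\}\lesssim A\eta_0,
$$
so the first levels contribute at most $cA\eta_0d$. Therefore
$$
\gamma_2(T,\psi_2(\mu_K))\lesssim
A\sup_{t\in T}\sum_{s\ge0}2^{s/2}\eta_s\left(|t-\pi_st|+2^{-s}d\right).
$$
Now let $k=k(T)\le n$. If $2^s\le k$, then
$\ell(2^s)\le\ell(k)+\log(k/2^s)$, so these terms add up to at most
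$c\sqrt k\,\eta(k)d\lesssim\eta(k)w(T)$. If $2^s>k$, then
$\eta_s\le\eta(k)$, so these terms add up to at most
$c\,\eta(k)(\gamma_2(T,\ell_2^n)+d)\lesssim\eta(k)w(T)$.
\endproof

\section{Applications} \label{sec:app}

\subsection{Convex bodies and logarithmic Sobolev inequalities}

Apply Theorem A to the uniform measure on a convex body in isotropic
position. By Markov's inequality, the cells of measure at least
$e^{-100h}$ have total measure at least $0.99$. This gives the following
statement.

\begin{Corollary} \label{cor:bodies}
Let $D\subset\R^n$ be a convex body and let $h>0$. Then $D$ contains a
$\psi_2$-body with constant $c\sqrt{\ell(h)}$ and volume at least
$e^{-h}{\rm vol}(D)$. Moreover, $99\%$ of the volume of $D$ can be tiled
by at most $e^{100h}$ $\psi_2$-bodies with that constant.
\end{Corollary}

Next, apply Theorem \ref{thm:LSI} to each $\mu_K$ and to its isotropic
image.

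\begin{Corollary} \label{cor:LSI}
For every cell $K$ of the partition in Theorem A, and every
$f\in C_c^\infty(\R^n)$,
$$
\Ent_{\mu_K}(f^2)\le c\,\ell(h)\min\left\{\int|\nabla f|^2d\mu_K,\
\int\inr{\Cov(\mu_K)\nabla f,\nabla f}d\mu_K\right\}.
$$
In particular, for $0<\delta\le1/2$, every isotropic, log-concave
measure has a convex restriction of mass at least $1-\delta$ with
log-Sobolev constant at most $c\log(en/\delta)$.
\end{Corollary}

Replacing the Euclidean ball by the right convex set thus lowers the
constant $\sqrt n$ of \cite{LV} to $\log n$. By Lemma \ref{lemma:opt}
and Herbst's argument, the order $\ell(h)$ is optimal.

\subsection{Comparison with the gaussian measure}

Theorem A describes the worst case. For an individual measure, the best
constant on a large convex set is determined by a classical parameter.
Let $g(\mu)$ be the least number such that $\E\|X\|\le g(\mu)\E\|G\|$
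for every seminorm, where $X\sim\mu$.

\begin{Theorem} \label{thm:equiv}
For every centered, log-concave measure $\mu$,
$$
g(\mu)\sim\inf_K\sigma(\mu_K)\sim\inf_K\sqrt{\rho(\mu_K)},
$$
where $K$ ranges over the convex sets with $\mu(K)\ge3/4$.
\end{Theorem}

\proof The second equivalence is Theorem \ref{thm:LSI} together with
Herbst's argument.

Let $g=g(\mu)$, and apply Lemma \ref{lemma:greedy} with
$r(q)=ag\sqrt{2q}$, where $a$ will be chosen below. The resulting set is
$K=agD$, where $D=\bigcap_j\{x:|\inr{x,\theta_j}|\le\sqrt{2q_j}\}$. We
have $\Pr(G\notin D)\le\sum_j2e^{-q_j}\le1/4$. By Borell's lemma, the
seminorm with unit ball $D$ satisfies $\E\|G\|_D\le c$, and so
$\E\|X\|_D\le cg$. If $a=4c$, Markov's inequality gives $\mu(K)\ge3/4$.
The tail bound of Lemma \ref{lemma:greedy} then gives
$\sigma(\mu_K)\lesssim g$.

Conversely, let $\mu(K)\ge3/4$, and let $X,X'$ be independent with law
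$\mu$. By the majorizing measures theorem,
$$
\E\left(\|X-X'\|\mid X,X'\in K\right)\lesssim\sigma(\mu_K)\,\E\|G\|.
$$
The conditioning event has probability at least $9/16>0.55$. Hence
$\|X-X'\|\le c\,\sigma(\mu_K)\E\|G\|$ with probability at least $0.55$.
By Jensen's inequality and Borell's lemma,
$\E\|X\|\le\E\|X-X'\|\lesssim\sigma(\mu_K)\E\|G\|$.
\endproof

\subsection{The quadratic process}

We return to the setting of \cite{Men}. Suppose that $\mu$ is supported
in $A\sqrt nB_2^n$, with $A\ge1$. Then the assumption of Theorem
\ref{thm:gamma} holds with $K=\R^n$ and $u=\sqrt n$. Since
$k(S^{n-1})\sim n$, we obtain the bound predicted in
\cite[Section 6.3]{Men}.

\begin{Corollary} \label{cor:sphere}
If $\mu$ is isotropic, log-concave and supported in $A\sqrt nB_2^n$,
then $\gamma_2(S^{n-1},\psi_2(\mu))\lesssim A\sqrt n$.
\end{Corollary}

For general $T$, Theorem C turns the bounds of \cite{Men} into bounds in
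terms of $w(T)$, with no assumption on the support.

\begin{Corollary} \label{cor:quad}
Let $X_1,\dots,X_N$ be independent with a symmetric, isotropic,
log-concave law $\mu$, and assume that $u=3\log(eN)\le\sqrt n$. Let $T$
be bounded and symmetric, and put $\gamma=\eta(k(T))\,w(T)$, with $\eta$
as in Theorem \ref{thm:gamma}. For every $x\ge c_1$, with probability at
least $1-N^{-2}-2\exp(-c_2x^{2/5})$,
$$
\sup_{t\in T}\left|\frac1N\sum_{i=1}^N\inr{X_i,t}^2-|t|^2\right|
\le c_3x\left(\frac{d(T)\gamma}{\sqrt N}+\frac{\gamma^2}N\right).
$$
\end{Corollary}

\proof Let $K$ be the set given by Theorem C. With probability at least
$1-N^{-2}$ all the $X_i$ belong to $K$. Conditionally on this event,
they are independent with the symmetric law $\mu_K$.

The high probability form of \cite[Theorem A]{Men} states that for a
symmetric class $F$ of mean-zero functions, with probability at least
$1-2\exp(-c_2x^{2/5})$,
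$$
\sup_{f\in F}\left|\frac1N\sum_{i=1}^Nf^2(X_i)-\E f^2\right|
\lesssim x\left(\sup_{f\in F}\|f\|_{\psi_1}
\frac{\gamma_2(F,\psi_2)}{\sqrt N}+\frac{\gamma_2^2(F,\psi_2)}N\right).
$$
Apply it to $F=T$ under $\mu_K$. The $\psi_1$ norms are at most
$c\,d(T)$ by Borell's lemma, and
$\gamma_2(T,\psi_2(\mu_K))\lesssim\gamma$ by \eqref{eq:C2}. Finally, by
the Cauchy--Schwarz inequality and Borell's lemma,
$$
\left|\int\inr{y,t}^2d\mu_K(y)-|t|^2\right|\lesssim d^2(T)e^{-u/2}
\lesssim\gamma^2/N.
$$
\endproof

For $T=S^{n-1}$ and $N\ge n$ this is the rate $\sqrt{n/N}$, which was
obtained by other methods in \cite{ALPT}. If $k(T)\ge u^2$, then
$\gamma\sim w(T)\sqrt{\ell(k(T))}$.

\end{document}
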